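\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Mred}{M_{\mathrm{red}}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Convex sets and the kernel of the Kirwan map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolman and Weitsman computed the rational cohomology ring of the
symplectic quotient of a compact Hamiltonian torus manifold from fixed
point data. We give a short proof of their theorem. Ordinary Morse--Bott
theory shows that equivariant classes extend from the moment preimage of
any closed convex set, and the kernel of the Kirwan map then comes out of
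the Mayer--Vietoris sequence. No Morse theory for degenerate functions is
used, and Kirwan's surjectivity and injectivity theorems are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact symplectic manifold $(M,\omega)$ on which a torus $T$
acts with moment map $\phi\colon M\to\ft^*$. When $0$ is a regular value,
the stabilizers on $Z:=\phi\inv(0)$ are finite, so the rational
equivariant cohomology of $Z$ is the rational cohomology of $\Mred:=Z/T$.
Restriction to $Z$ therefore defines the \emph{Kirwan map}
$\kappa\colon H_T^*(M;\Q)\to H^*(\Mred;\Q)$. Kirwan \cite{K} proved that
$\kappa$ is onto, and Tolman and Weitsman \cite{TW} found its kernel. How
much Morse theory does their result really require?

The argument in \cite{TW} is an induction over the critical sets of
$\|\phi\|^2$. This function need not be Morse--Bott, so the argument rests
on Kirwan's theory of minimally degenerate functions \cite{K,HK}. Each
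step of the induction also brings in a second such function, the
norm-square of a translate of $\phi$, and compares the two. Jeffrey
\cite{J} treated circle actions by residues. Jeffrey, Mare and Woolf
\cite{JMW} did the same for tori, but they pass from circles to tori by the
induction of \cite{TW}. That induction is also used by Harada and
Landweber \cite{HL} in $K$-theory. Goldin \cite{G} extended the formula to
quotients by subtori, taking the theorem of \cite{TW} as an input.
Surjectivity alone can be obtained from Morse--Bott theory by reducing one
circle at a time; see \cite{G}, \cite[Appendix G]{GGK} and \cite{BL}.

Here we give a self-contained proof of the main theorem of \cite{TW},
surjectivity included.

\medskip
\noindent{\bf Theorem 2.} {\em Suppose that $0$ is a regular value of
$\phi$, and write $F$ for the fixed point set. To each $\xi\in\ft$ attach
\begin{align*}
M_\xi&:=\{x\in M\mid \langle\phi(x),\xi\rangle\le 0\},\\
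K_\xi&:=\{\alpha\in H_T^*(M;\Q)\mid \alpha|_{F\cap M_\xi}=0\},
\end{align*}
and put $K:=\sum_{\xi\in\ft}K_\xi$. The sequence
$$0\longrightarrow K\longrightarrow H_T^*(M;\Q)
\stackrel{\kappa}{\longrightarrow}H^*(\Mred;\Q)\longrightarrow 0$$
is exact.}
\medskip

The idea is that the formula for the kernel is a formal consequence of
surjectivity, once surjectivity is known for all convex sets and not just
for points. For a closed convex set $C\subset\ft^*$, let $J(C)$ be the
ideal of classes that vanish near $\phi\inv(C)$. Surjectivity over convex
sets (Theorem~\ref{convex}) and the Mayer--Vietoris sequence give
$$J(C)=J(C+\R_{\ge0}\,p)+J(C-\R_{\ge0}\,p)$$
for every finitely generated cone $C$ and every $p\in\ft^*$. We start from
$C=\{0\}$ and apply this identity once for each point $p$ of $\phi(F)$.
Every ideal that appears at the end lies in some $K_\xi$. This replaces the
induction of \cite{TW}, and it involves no critical sets or Euler classes.
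Theorem~\ref{convex} in turn needs only one Hessian computation: a convex
function of $\phi$ becomes Morse--Bott after a generic linear perturbation.

Several ingredients are borrowed. Section~2 is the argument of Atiyah and
Bott \cite{AB}, as used in \cite{K}; we include the proofs. Convex
functions in place of the norm-square also occur in \cite{AB}.
Lemma~\ref{generic} extends Frankel's observation \cite{F} that the
components of $\phi$ are Morse--Bott, and it is related to Paradan's use
\cite{P} of a generic translation of $\phi$ to make the critical set of
$\|\phi\|^2$ smooth. Our starting point is a remark in
\cite[Section 3]{TW} that the circle case follows from the Mayer--Vietoris
sequence (see also \cite{C}). To our knowledge, the passage to higher rank
by means of convex sets is new.

Section~2 contains the Morse--Bott theory that we need. Section~3 shows
the gluing step for a circle; it serves only as motivation. We prove
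surjectivity over convex sets in Section~4 and the main theorem in
Section~5. Section~6 records what the same proof gives for cones and for
singular values. From now on all cohomology is singular cohomology with
rational coefficients, and all neighborhoods in $M$ are open and
$T$-invariant.

\section{The local lemma}

The topological input is the following property of Euler classes.

\begin{Lemma}[Atiyah--Bott]\label{euler}
Let $E$ be a real $T$-vector bundle over a compact connected $T$-manifold
$S$. Suppose that a subtorus $H\subset T$ acts trivially on $S$ and fixes
no nonzero vector of $E$. Then $E$ is orientable, and multiplication by its
equivariant Euler class $e$ is injective on $H_T^*(S)$.
\end{Lemma}

\begin{proof}
Give $E$ an invariant metric. An element of $\fh$ that generates a dense
subgroup of $H$ acts on the fibers by an invertible skew operator $L$. So
$L(-L^2)^{-1/2}$ is an invariant complex structure, and it orients $E$.

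Write $T=H\times T'$. Then $H_T^*(S)=H^*(BH)\otimes H_{T'}^*(S)$, and we
grade this ring by the degree in the second factor. The part of $e$ of
degree zero is the product $e_0$ of the weights of $H$ on a fiber, a nonzero
element of the polynomial ring $H^*(BH)$. If $\alpha\ne0$ has lowest
nonzero part $\alpha_j$, then the part of $e\alpha$ of degree $j$ is
$e_0\alpha_j\neq 0$.
\end{proof}

Fix an invariant metric on $M$. Call an invariant function
$f\colon M\to\R$ \emph{admissible} if it is Morse--Bott and the negative
normal bundle of each component of its critical set satisfies the
hypothesis of Lemma~\ref{euler}. Write $M^c:=f\inv(-\infty,c]$.

\begin{Lemma}\label{morse}
Let $c$ be a regular value of an admissible function $f$.
\begin{enumerate}
\item Every class in $H_T^*(M^c)$ extends to $M$.
\item A class in $H_T^*(M^c)$ is zero if it vanishes on the part of the
critical set that lies in $M^c$.
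\end{enumerate}
\end{Lemma}

\begin{proof}
Let $a<b$ be regular values with just one critical value between them, and
let $S$ be the critical set at that level. The basic theorem of
equivariant Morse--Bott theory \cite{B,W} says that, up to equivariant
homotopy, $M^b$ is obtained from $M^a$ by attaching the negative disk
bundles of the components of $S$ along their boundaries. Excision and the
Thom isomorphism then identify the composition
$$H_T^*(M^b,M^a)\longrightarrow H_T^*(M^b)\longrightarrow H_T^*(S)$$
with multiplication by the Euler class on each component of $S$. By
Lemma~\ref{euler} this composition is injective.

The long exact sequence of the pair now has two consequences. Since the
first arrow is injective in every degree, $H_T^*(M^b)\to H_T^*(M^a)$ is
onto. Since the composition is injective, a class on $M^b$ that vanishes
on both $M^a$ and $S$ is zero. Both claims follow by induction over the
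finitely many critical values.
\end{proof}

\section{A first case: circle actions}

Suppose that $T=S^1$, so that $\phi$ is real valued, and that $0$ is a
regular value. A class $\alpha\in\ker\kappa$ vanishes on
$\phi\inv(-\epsilon,\epsilon)$ for some $\epsilon>0$. This set is the
intersection of $U=\{\phi<\epsilon\}$ and $V=\{\phi>-\epsilon\}$. By the
Mayer--Vietoris sequence, some class $\beta$ on $U\cup V=M$ equals $\alpha$
on $U$ and $0$ on $V$. Hence
$$\alpha=(\alpha-\beta)+\beta\in K_{1}+K_{-1}.$$

For a torus of higher rank we can glue in the same way over two opposite
rays in $\ft^*$. Two things change. The glued class is defined only near
the preimage of a line, so it has to be extended to $M$. And a ray is not a
half-space, so the step has to be repeated. Both points are handled by
working with arbitrary convex sets.

\section{Torus actions and convex functions}

Write $\phi^\xi:=\langle\phi,\xi\rangle$. The map $\phi$ is invariant and
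satisfies $d\phi^\xi=\iota_{\xi_M}\omega$. We use three standard
consequences.
\begin{enumerate}
\item[(a)] If the stabilizer of $x$ has Lie algebra $\fh$, then
$d\phi^\xi_x=0$ exactly when $\xi\in\fh$. Hence the image of $d\phi_x$ is
the annihilator $\fh^\perp\subset\ft^*$.
\item[(b)] The fixed set $M^H$ of a subtorus $H$ is a compact submanifold,
with tangent spaces $(T_xM)^H$. By (a), $\phi$ maps each of its components
into a translate of $\fh^\perp$. We call these finitely many translates the
\emph{walls} of $H$. In particular, $\phi(F)$ is finite.
\item[(c)] If $\xi_M(x)=0$, the Hessian of $\phi^\xi$ at $x$ is
$(v,w)\mapsto\omega(Lv,w)$, where $L$ is the linearization of $\xi_M$ at
$x$. Its null space is therefore the space of vectors fixed by
$\exp(\R\xi)$.
\end{enumerate}

\begin{Lemma}\label{generic}
Let $g\colon\ft^*\to\R$ be smooth and convex. For almost every
$\eta\in\ft$, the function $f:=g\circ\phi+\phi^\eta$ is admissible.
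\end{Lemma}

\begin{proof}
Regard $dg_y$ as an element of $\ft$. For each pair of subtori
$H'\subset H$ and each wall $A$ of $H$, consider the map
\begin{equation}\label{sard}
A\times\fh'\longrightarrow\ft,\qquad (y,\xi)\longmapsto \xi-dg_y .
\end{equation}
There are countably many of these maps. By Sard's theorem, almost every
$\eta$ is a regular value of all of them. Fix such an $\eta$.

Let $x$ be a critical point of $f$, and let $H$ be the identity component
of its stabilizer. Put $y:=\phi(x)$ and $\xi:=dg_y+\eta$, and let $B$ be
the Hessian of $g$ at $y$. Since $df_x=d\phi^\xi_x$, we have $\xi\in\fh$ by
(a). Take $H'$ to be the closure of $\exp(\R\xi)$, and $A:=y+\fh^\perp$.
The map \eqref{sard} sends $(y,\xi)$ to $\eta$, so its derivative
$$\fh^\perp\times\fh'\longrightarrow\ft,\qquad
(u,\zeta)\longmapsto\zeta-B(u,\cdot)$$
is onto. Counting dimensions, we see that $H'=H$ and that this derivative
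is bijective. Thus $B(u,\cdot)\ne0$ for every nonzero $u\in\fh^\perp$. As
$B$ is positive semidefinite, it is positive definite on $\fh^\perp$.

By the chain rule, the Hessian of $f$ at $x$ is
$$Q(v,w)=B(d\phi_xv,\,d\phi_xw)+\operatorname{Hess}_x\phi^\xi(v,w).$$
Split $T_xM=V_0\oplus V_1$, where $V_0=(T_xM)^H$ and $V_1$ is the
$H$-invariant complement. Because $\phi$ is invariant, $d\phi_x$ kills
$V_1$, and so it maps $V_0$ onto $\fh^\perp$. Because $H'=H$, the second
term of $Q$ has null space exactly $V_0$, by (c). Hence $Q$ is the direct
sum of a nondegenerate form on $V_1$ and a positive semidefinite form on
$V_0$, and its null space is $V_0\cap\ker d\phi_x$.

Let $N$ be the component of $M^H$ through $x$. The map
$\phi\colon N\to A$ is a submersion at $x$. So near $x$ the set
$N\cap\phi\inv(y)$ is a submanifold, and its tangent space at $x$ is the
null space of $Q$. All of its points are critical, since
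$df=d\phi^\xi=0$ there. The implicit function theorem, applied to the
derivatives of $f$ in the transverse directions, shows that there are no
other critical points near $x$. Thus $f$ is Morse--Bott, and $\phi$ is
locally constant on its critical set.

It follows that $y$, $\xi$ and $H=H'$ are the same at all points of the
critical component through $x$. The torus $H$ fixes this component
pointwise. It fixes no nonzero vector of the negative normal bundle, since
$Q\ge0$ on $V_0$.
\end{proof}

We say that two classes \emph{agree near} a set if their restrictions to
some neighborhood of that set are equal, and we use \emph{vanish near} in
the same sense. The linear case of Lemma~\ref{generic} gives a form of
Kirwan's injectivity theorem.

\begin{Corollary}\label{halfspace}
Every $\alpha\in K_\xi$ vanishes near $M_\xi$.
\end{Corollary}

\begin{proof}
Choose $\delta>0$ so that $\phi^\xi$ takes no value in $(0,2\delta]$ on
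$F$. Almost every $\eta\in\ft$ generates a dense subgroup of $T$. So
Lemma~\ref{generic}, with $g=0$, provides an admissible function
$\phi^\eta$ with critical set $F$ and with $|\phi^\eta-\phi^\xi|<\delta$ on
$M$. Then $\phi^\eta<\delta$ on $M_\xi$, while $\phi^\eta>\delta$ on
$F\smallsetminus M_\xi$. By Lemma~\ref{morse}(2), $\alpha$ vanishes on
$\{\phi^\eta\le\delta\}$.
\end{proof}

The general case gives surjectivity over convex sets.

\begin{Theorem}\label{convex}
Let $C\subset\ft^*$ be closed and convex, and let $U$ be a neighborhood of
$\phi\inv(C)$. Every class in $H_T^*(U)$ agrees near $\phi\inv(C)$ with a
class in $H_T^*(M)$.
\end{Theorem}

\begin{proof}
The set $\phi(M\smallsetminus U)$ is compact and disjoint from $C$, and each
of its points can be separated from $C$ by a hyperplane. So there are
finitely many affine functions $\ell_j\colon\ft^*\to\R$, all nonpositive on
$C$, such that at each point of $\phi(M\smallsetminus U)$ at least one of
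them is positive. Let $\rho\colon\R\to\R$ be a smooth convex function that
is zero on $(-\infty,0]$ and positive on $(0,\infty)$. Then
$g:=\sum_j\rho\circ\ell_j$ is smooth and convex and vanishes on $C$. After
rescaling $\rho$, we have $g\circ\phi\ge3$ outside $U$.

By Lemma~\ref{generic} there is an $\eta$ with $|\phi^\eta|<1$ on $M$ for
which $f=g\circ\phi+\phi^\eta$ is admissible. We have $f<1$ on
$\phi\inv(C)$ and $f>2$ outside $U$. For a regular value $c\in(1,2)$,
therefore,
$$\phi\inv(C)\subset\{f<c\}\subset M^c\subset U.$$
Restrict the given class to $M^c$, and extend it to $M$ by
Lemma~\ref{morse}(1).
\end{proof}

\section{The main theorem}

No further Morse theory is needed. Recall that $J(C)\subset H_T^*(M)$
consists of the classes that vanish near $\phi\inv(C)$.

\begin{Lemma}\label{glue}
If $A,B\subset\ft^*$ are closed convex sets whose union is convex, then
$$J(A\cap B)=J(A)+J(B).$$
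\end{Lemma}

\begin{proof}
The right side is clearly contained in the left. Conversely, suppose that
$\alpha$ vanishes on a neighborhood $W$ of $\phi\inv(A\cap B)$. The compact
invariant sets $\phi\inv(A)\smallsetminus W$ and
$\phi\inv(B)\smallsetminus W$ are disjoint, so they have disjoint
neighborhoods. Adding $W$ to each, we obtain neighborhoods $U$ of
$\phi\inv(A)$ and $V$ of $\phi\inv(B)$ with $U\cap V=W$.

By the Mayer--Vietoris sequence, some class on $U\cup V$ equals $\alpha$ on
$U$ and $0$ on $V$. By Theorem~\ref{convex}, it agrees near
$\phi\inv(A\cup B)$ with a class $\beta\in H_T^*(M)$. Then
$\alpha-\beta\in J(A)$ and $\beta\in J(B)$.
\end{proof}

\begin{Theorem}[Tolman--Weitsman]\label{main}
If $0$ is a regular value of $\phi$, then the Kirwan map
$\kappa\colon H_T^*(M)\to H^*(\Mred)$ is onto, and its kernel is
$K=\sum_{\xi\in\ft}K_\xi$.
\end{Theorem}

\begin{proof}
The submanifold $Z=\phi\inv(0)$ is an equivariant deformation retract of a
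tubular neighborhood. So Theorem~\ref{convex}, with $C=\{0\}$, shows that
$\kappa$ is onto, and moreover $\ker\kappa=J(\{0\})$. Since
$Z\subset M_\xi$ for every $\xi$, Corollary~\ref{halfspace} gives
$K\subset\ker\kappa$.

We turn to the opposite inclusion. Let $C\subset\ft^*$ be a finitely
generated convex cone, and let $p\in\ft^*$. The cones $C+\R_{\ge0}\,p$ and
$C-\R_{\ge0}\,p$ are again finitely generated, hence closed. Their union is
the convex set $C+\R p$. Their intersection is $C$: if $y-sp$ and $y+tp$
lie in $C$ with $s,t\ge0$, then so does $y$, by convexity. Lemma~\ref{glue}
thus gives
\begin{equation}\label{split}
J(C)=J(C+\R_{\ge0}\,p)+J(C-\R_{\ge0}\,p).
\end{equation}
Write $\phi(F)=\{p_1,\dots,p_n\}$. Starting from $C=\{0\}$ and applying
\eqref{split} with $p_1,\dots,p_n$ in turn, we find
$$\ker\kappa=\sum_{\epsilon\in\{\pm1\}^n}J(C_\epsilon),
\qquad\text{where}\quad
C_\epsilon:=\sum_{i=1}^n\R_{\ge0}\,\epsilon_ip_i .$$

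Fix $\epsilon$, and let $I:=\{i\mid p_i\notin C_\epsilon\}$. For each
$i\in I$, choose $\xi_i\in\ft$ that is nonpositive on $C_\epsilon$ and
positive at $p_i$. Set $\xi:=\sum_{i\in I}\xi_i$. If $j\in I$, then
$-p_j\in C_\epsilon$, so $\langle p_j,\xi_i\rangle\ge0$ for all $i\in I$,
with strict inequality for $i=j$. Hence $\langle p_j,\xi\rangle>0$ for
every $j\in I$. This says that $F\cap M_\xi\subset\phi\inv(C_\epsilon)$,
and therefore $J(C_\epsilon)\subset K_\xi$. Summing over $\epsilon$ gives
$\ker\kappa\subset K$.
\end{proof}

\section{Extending to cones}

Regularity of $0$ was used only to pass from a neighborhood of $Z$ to the
reduced space. The rest of the argument applies to any finitely generated
cone.

\begin{Theorem}\label{cones}
Let $C\subset\ft^*$ be a finitely generated convex cone, and let
$C^\circ\subset\ft$ be the set of vectors that are nonpositive on $C$.
Then, with no regularity hypothesis,
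$$J(C)=\sum_{\xi\in C^\circ}K_\xi .$$
\end{Theorem}

\begin{proof}
For $\xi\in C^\circ$ we have $\phi\inv(C)\subset M_\xi$, so
$K_\xi\subset J(C)$ by Corollary~\ref{halfspace}. For the converse, repeat
the proof of Theorem~\ref{main} starting from $C$ instead of $\{0\}$. The
cones $C_\epsilon$ are replaced by $C+C_\epsilon$. The vector $\xi$
constructed there is nonpositive on $C+C_\epsilon$, and so lies in
$C^\circ$.
\end{proof}

\begin{Remark}
Taking $C=\{0\}$ in Theorems~\ref{convex} and~\ref{cones}, we see that
$H_T^*(M)/K\cong\varinjlim H_T^*(U)$ even when $0$ is a singular value. The
limit runs over the neighborhoods $U$ of $\phi\inv(0)$. Taking $C$ to be
the annihilator of the Lie algebra of a subtorus, we recover Goldin's
description \cite{G} of the kernel of the equivariant Kirwan map.
\end{Remark}

\end{document}
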